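\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{\bf Definition}
\newtheorem{remark}{\bf Remark}

\newcommand{\loc}{{\rm loc}}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Res}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Tail}{\operatorname{Tail}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\FL}{(-\Delta)^{\frac{\alpha}{2}}}
\numberwithin{equation}{section}

\begin{document}

\title[Critical drifts of arbitrary magnitude]{Stable processes with critical drifts of arbitrary magnitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

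\begin{abstract}
Let $1<\alpha<2$ and $d\geq 2$. We prove that $\FL+b\cdot\nabla$ determines a unique conservative Feller process for every time-homogeneous drift $b$ in the critical space $L^{\frac{d}{\alpha-1},\infty}$, and for every drift in a critical weak Ladyzhenskaya--Prodi--Serrin class with finite exponents. We assume neither smallness of $b$ nor any condition on its divergence. The process does not depend on how $b$ is regularized, and its resolvent is a H\"older continuous function of $b$. In particular, the stable process with attracting Hardy drift is canonically defined beyond the threshold at which weak solutions of the SDE cease to exist. The underlying a priori estimates hold without smallness in the parabolic Morrey classes of exponent $q>d+\alpha-1$, and fail for $q<d+\alpha-1$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the non-local Kolmogorov equation
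\begin{equation}\label{pde}
-\partial_t u+\FL u+b\cdot\nabla u=f,\qquad 1<\alpha<2,
\end{equation}
and with the stochastic differential equation (SDE)
\begin{equation}\label{sde}
X_t=x-\int_s^t b(r,X_r)dr+Z_t-Z_s,
\end{equation}
where $Z$ is the isotropic $\alpha$-stable process in $\R^d$, $d\geq2$. The drift is of critical order, that is, its size is measured in a norm invariant under the rescaling
\begin{equation}\label{scale}
b\mapsto\rho^{\alpha-1}b(\rho^\alpha t,\rho x).
\end{equation}
We show that, in the critical weak Lebesgue classes, this norm can be arbitrarily large (Theorem \ref{thm1}). Earlier results fall into three groups.

\smallskip

1)~\textit{Sub-critical drifts.} Weak well-posedness of \eqref{sde} is known for $|b|\in L^p+L^\infty$, $p>\frac{d}{\alpha-1}$ \cite{PP}, for the time-inhomogeneous counterpart of this class \cite{J}, and for the Kato class \cite{CW,KSo}. In the Kato class the heat kernel is comparable to the unperturbed one \cite{BJ}.

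2)~\textit{Critical drifts of small magnitude.} Kinzebulatov and Madou \cite{KM} treated time-homogeneous drifts with small weak form-bound. Kinzebulatov \cite{Ki} constructed the Feller evolution family and proved a Krylov bound when $|b|^{1/(\alpha-1)}$ is small in a parabolic Morrey class $E_q$, $q>1$. Under this condition, Kinzebulatov and Yue \cite{KY} recently proved weak existence and conditional uniqueness. Two-sided heat kernel bounds for the attracting Hardy drift
\begin{equation}\label{hardy}
b(x)=\kappa|x|^{-\alpha}x
\end{equation}
were obtained in \cite{KSS}, for $\kappa$ below a threshold.

3)~\textit{Large critical drifts in other settings.} H\"older estimates hold if ${\rm div\,}b=0$ \cite{CV,DS}, or if $\alpha\leq1$, where the critical drifts are bounded or H\"older continuous \cite{S}. For super-critical drifts continuity can be lost \cite{SVZ}.

\smallskip

There is a real obstruction behind the smallness assumption in 2). By \cite[Example 1]{KY}, if $\kappa$ in \eqref{hardy} is large, then \eqref{sde} has no weak solution starting at the origin. In the Brownian case a strong attracting Hardy drift traps the process (Remark \ref{rem_bm}). It is thus natural to expect a critical magnitude of the drift beyond which no theory exists. We prove that for $\alpha<2$ this is not so. The integral in \eqref{sde} may cease to converge absolutely, but the process exists, is unique, is strong Feller and has transition densities.

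\medskip

\noindent\textbf{Assumption on $b$:} $|b|\leq V+K$, where $K<\infty$ is \textit{arbitrary} and one of the following holds:
\begin{align}
&b=b(x),\quad V=V(x),\quad \|V\|_{L^{p_0,\infty}(\R^d)}\leq K,\qquad p_0=\tfrac{d}{\alpha-1};\tag{A}\label{A}\\
&\|V\|_{L^{q_0,\infty}(\R,L^{p_0,\infty}(\R^d))}\leq K,\qquad \tfrac{d}{p_0}+\tfrac{\alpha}{q_0}=\alpha-1,\quad p_0,q_0<\infty.\tag{B}\label{B}
\end{align}

Class \eqref{A} contains \eqref{hardy} for every $\kappa\in\R$. It also contains the fields $\sum_i\kappa_ia_i(x)|x-z_i|^{1-\alpha}$ with Borel vector fields $|a_i|\leq1$, $\sum_i|\kappa_i|<\infty$ and an arbitrary, possibly dense, set of poles $z_i$. Class \eqref{B} contains every $b$ with $|b|\leq\kappa|t|^{-1/q_0}|x|^{-d/p_0}$.

\medskip

The Duhamel series of \cite{Ki,KY} is not available for such drifts. We replace it by two estimates.

\medskip

\textbf{a}) \textit{A critical drift of any magnitude cannot outrun the noise:}
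\begin{equation}\label{speed0}
\EE\Big|\int_s^tb(r,X_r)dr\Big|\leq C(t-s)^{\frac1\alpha},\qquad t-s\leq1.
\end{equation}
A path that violates \eqref{speed0} has to cross many regions where $b$ is weak on all relevant scales. Since $\alpha<2$, it spends enough time there to make a jump. After the jump its position has a bounded density, and the singularities of $b$ are unlikely to catch it again. The estimate holds in a class larger than \eqref{A} and \eqref{B}, and it yields H\"older and heat kernel estimates (Theorem \ref{thm2}). On the Morrey scale of \cite{Ki}, the range in which smallness can be dropped is determined up to the endpoint (Theorem \ref{thm3}).

\medskip

\textbf{b}) \textit{The process forgets a change of a time-homogeneous drift in a small ball}, even though it may return to this ball a very large number of times (Proposition \ref{prop1}). We prove that the number of returns, multiplied by the oscillation of the resolvent on the ball, decays like a power of the radius. The proof combines Tanaka's formula with hole filling.

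\medskip

Several ideas are borrowed. The passage from an exit time estimate to H\"older continuity is that of Bass and Levin \cite{BL}, see also \cite{S}. Hole filling is due to Widman \cite{W}. Uniqueness of the limit of regularizations, for coefficients that are irregular on a small set, was studied for non-divergence form elliptic equations in \cite{CEF,Sa}, and our Section \ref{sect_thm1} is in that spirit. The tree of sub-paths in Section \ref{sect_speed} is related to a construction in \cite{AB}. The counterexample corrects errors by repetition, as in \cite{vN}.

\subsection*{Notations}
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $Q_\rho(t,x):=\,]t-\rho^\alpha,t+\rho^\alpha[\,\times B_\rho(x)$ is the ball in the metric $\mathsf d:=|t-t'|^{1/\alpha}\vee|x-x'|$. Put $\|g\|_*:=\sup_z\int_{Q_1(z)}|g|$. The space $C_\infty$ consists of the continuous functions on $\R^d$ vanishing at infinity.

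\item We write $v\in E_q$ if $\int_{Q_\rho(z)}|v|^q\leq C^q\rho^{d+\alpha-q}$ for all $z,\rho$, and $v\in M_q$ if $\int_{B_\rho(x)}|v|^q\leq C^q\rho^{d-q}$ for all $x,\rho$. The best $C$ is the norm.

\item $\Phi_t$ is the density of $Z_t$. The L\'evy measure of $Z$ is $c_{d,\alpha}|y|^{-d-\alpha}dy$.

\item For bounded Borel $b$, SDE \eqref{sde} is weakly well posed (Appendix \ref{app}). We denote its law by $\PP_{s,x}$ and put
\begin{gather*}
A_{s,t}:=\int_s^tb(r,X_r)dr,\qquad P^{s,t}f(x):=\EE_{s,x}f(X_t),\\
\Res_bf(s,x):=\EE_{s,x}\int_s^\infty e^{-(t-s)}f(t,X_t)dt.
\end{gather*}
A bounded Borel function $u$ \textit{solves} \eqref{pde} in a cylinder $Q$ if $u(s,x)=\EE_{s,x}[u(\tau,X_\tau)+\int_s^\tau f(t,X_t)dt]$ for all $(s,x)\in Q$ and all stopping times $\tau\geq s$ not exceeding the exit time of $(t,X_t)$ from $Q$. This covers smooth solutions, the functions $P^{s,t}g(x)$ of $(s,x)$, and $\Res_bg$ (with $f=g-\Res_bg$).

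\item To \textit{rescale by $\rho$} is to apply \eqref{scale} after a translation. Constants $C,c>0$ depend only on $d$, $\alpha$, $K$ and the exponents in the assumption on $b$. They never depend on $\|b\|_\infty$.
\end{enumerate}

\section{Feller evolution family}

A \textit{regularization} of a drift $b$ of class \eqref{A} or \eqref{B} is any sequence of bounded Borel drifts $b_n$ that belong to the same class with a common constant $K'$ and converge to $b$ in $L^1_\loc$. Cutoffs and mollifications are examples. Let $P_n^{s,t}$ correspond to $b_n$.

In view of \cite[Example 1]{KY}, the notion of solution has to be widened.

\begin{definition*}
A \textit{generalized solution} of \eqref{sde} is an adapted process $X_t=x-A_t+Z_t-Z_s$ on a filtered space carrying the stable process $Z$, such that almost surely:
\begin{enumerate}[leftmargin=*]
\item[--] $A_s=0$, and $A$ is locally H\"older continuous of every order less than $\frac1\alpha$;
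\item[--] on an open set of times of full measure, $A$ is locally absolutely continuous and $\dot A_t=b(t,X_t)$.
\end{enumerate}
\end{definition*}

Since $\frac1\alpha>\frac12$, such an $A$ has zero quadratic variation.

\begin{theorem}\label{thm1}
Let $b$ satisfy \eqref{A} or \eqref{B}, with any $K<\infty$. The following are true.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item There is a unique backward Feller evolution family $\{P^{s,t}\}_{s\leq t}$ such that, for every regularization of $b$ and every $f\in C_\infty$,
\[
P_n^{s,t}f\to P^{s,t}f\quad\text{in }C_\infty,\quad\text{locally uniformly in }s\leq t.
\]
It is conservative and strong Feller, and it satisfies the heat kernel bound \eqref{kernel}.

\item Define $\Res_b$ by means of this family. There exist $C,\gamma_1>0$ such that, for any two drifts $b,\tilde b$ of the same class with constant $K$,
\begin{equation}\label{stab}
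\|\Res_bf-\Res_{\tilde b}f\|_\infty\leq C\|b-\tilde b\|_*^{\gamma_1}\|f\|_\infty .
\end{equation}
Here $f$ is bounded and Borel, and $f=f(x)$ in case \eqref{A}.

\item From every initial point, the corresponding Markov process is a generalized solution of \eqref{sde}.

\item In case \eqref{B} it is a weak solution in the usual sense, and
\begin{equation}\label{absint}
\EE\int_t^{t+h}|b(r,X_r)|dr\leq Ch^\eta,\qquad t\geq s,\quad 0<h\leq1,
\end{equation}
with $\eta=\frac1\alpha$. Every weak solution with the same initial point that satisfies \eqref{absint} for some $C,\eta>0$ has the same law.
\end{enumerate}
\end{theorem}

The uniqueness in case \eqref{A} rests on the following estimate.

\begin{proposition}\label{prop1}
There exist $C,\delta>0$ such that, if bounded drifts $b,\tilde b$ satisfy \eqref{A} and coincide outside of a ball of radius $\rho\leq\frac14$, then
\[
\|\Res_bf-\Res_{\tilde b}f\|_\infty\leq C\rho^\delta\|f\|_\infty\qquad\text{for all bounded Borel }f=f(x).
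\]
\end{proposition}

\begin{remark}\label{rem_bm}
Theorem \ref{thm1} is false for $\alpha=2$. Take the noise $\sqrt2W$ and $b_n=\kappa x(|x|^2+n^{-2})^{-1}$ with $\kappa>d$. The invariant probability densities $c_n(|x|^2+n^{-2})^{-\kappa/2}$ converge to the delta-function, and the limit process cannot leave the origin.
\end{remark}

\section{A priori estimates}

Fix $p>\frac{\alpha}{\alpha-1}$. For $V\geq0$, the scale-invariant magnitude of $V$ in a cylinder is
\[
N_\rho(z):=\rho^{\alpha-1}\Big(\rho^{-d-\alpha}\int_{Q_\rho(z)}V^p\Big)^{\frac1p}.
\]
We say that $b$ satisfies \eqref{H} if $|b|\leq V+K$ and, for some $p\leq m<\infty$ and $0\leq\theta<1$,
\begin{equation}\tag{H}\label{H}
\rho^{-d}\int_{B_R(x)}N_\rho(t,y)^mdy\leq K^m\Big(\frac R\rho\Big)^\theta\qquad\text{for all }t,\ x,\ 0<\rho\leq R.
\end{equation}
Informally, at each time the singular set of $b$ has dimension less than one. The conditions on $V$ in \eqref{A}, \eqref{B}, \eqref{H} are invariant under \eqref{scale}, while the bounded part $K$ becomes $\rho^{\alpha-1}K$. Note also that \eqref{H} gives $\||b|^p\|_*\leq C$. Condition \eqref{H} holds, with a larger $K$, in the following cases.

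\smallskip

1.~\textit{$V^{1/(\alpha-1)}\in E_q$ with $d+\alpha-1<q\leq d+\alpha$.} Take $m=p=\frac q{\alpha-1}$. By Fubini's theorem, the left-hand side of \eqref{H} is at most $C\rho^{q-d-\alpha}\int_{t-\rho^\alpha}^{t+\rho^\alpha}\int_{B_{2R}(x)}V^p$. So $\theta=d+\alpha-q$.

2.~\textit{$V^{1/(\alpha-1)}\in L^\infty(\R,M_q)$ with $\max(d-1,\alpha)<q\leq d$.} The same computation gives $\theta=d-q$.

3.~\textit{Classes \eqref{A} and \eqref{B}.} Put $q_0=\infty$ in case \eqref{A}. Both $p_0$ and $q_0$ exceed $\frac\alpha{\alpha-1}$. Take $p<\min(p_0,q_0)$, and $m\in[p,p_0[$ so close to $p_0$ that $\theta:=d(1-m/p_0)<1$. With $g(s):=\|V(s)\|_{L^{p_0,\infty}}$ we have $\|V(s)\|_{L^m(B_{2R}(x))}\leq Cg(s)R^{\theta/m}$. By Minkowski's inequality,
\[
\|N_\rho(t,\cdot)\|_{L^m(B_R(x))}\leq C\rho^{\alpha-1}\Big(\rho^{-\alpha}\int_{t-\rho^\alpha}^{t+\rho^\alpha}g^p\Big)^{\frac1p}R^{\frac\theta m}\leq C\rho^{\frac d{p_0}}R^{\frac\theta m},
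\]
and $md/p_0=d-\theta$.

\begin{theorem}\label{thm2}
Let $b$ be bounded and satisfy \eqref{H}. The following estimates hold with constants independent of $\|b\|_\infty$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item For all $s,x$, $0<h\leq1$ and $k\geq1$,
\begin{equation}\label{speed}
\EE_{s,x}\sup_{s\leq t\leq s+h}|A_{s,t}|^k\leq C_kh^{\frac k\alpha}.
\end{equation}
\item There is $\gamma\in\,]0,1[$ such that, if $u$ solves \eqref{pde} in $Q_\rho(z)$, $\rho\leq1$, then
\begin{equation}\label{holder}
|u(z_1)-u(z_2)|\leq C\Big(\frac{\mathsf d(z_1,z_2)}\rho\Big)^\gamma\big(\|u\|_\infty+\rho^\alpha\|f\|_\infty\big),\qquad z_1,z_2\in Q_{\rho/2}(z).
\end{equation}
\item There is $m_1<\infty$ such that, for $0<t-s\leq1$ and $f\geq0$,
\begin{equation}\label{kernel}
P^{s,t}f\leq C\big(\Phi_{t-s}*f^{m_1}\big)^{\frac1{m_1}}.
\end{equation}
In particular, we have the Krylov bound $\EE_{s,x}\int_s^{s+1}|f(t,X_t)|dt\leq C_n\|f\|_{L^n(\R^{d+1})}$ for all sufficiently large $n<\infty$.
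\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor1}
Let bounded drifts $b_n$ satisfy \eqref{H} with common parameters and converge to $b$ in $L^1_\loc$. Then a subsequence of $P_n^{s,t}$ converges, in the sense of Theorem \ref{thm1}(i), to a backward Feller evolution family. This family is conservative, strong Feller and satisfies \eqref{kernel}. Its Markov process is a generalized solution of \eqref{sde}.
\end{corollary}

The exponents $d+\alpha-1$ and $d-1$ in cases 1 and 2 cannot be lowered.

\begin{theorem}\label{thm3}
For every $1<q<d+\alpha-1$ there exist bounded drifts $b_k\to0$ in $L^1_\loc$ and times $t_k\downarrow0$ such that $|b_k|^{1/(\alpha-1)}$ is bounded both in $E_q$ and in $L^\infty(\R,M_{d-1})$, while
\[
\PP^k_{0,0}\big(|X_{t_k}|\geq\tfrac12\big)\geq\tfrac12 .
\]
Moreover, for $f(x)=\arctan x_1$, the solutions $(s,x)\mapsto P_k^{s,1}f(x)$ have no common modulus of continuity at the origin, and $P_k^{0,1}f(0)$ does not converge to $\Phi_1*f(0)$.
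\end{theorem}

\begin{remark}
Let us state what is not proved here. In case \eqref{A}, uniqueness means independence of the regularization. We do not claim uniqueness among all generalized solutions. Under \eqref{H} alone, for instance for time-inhomogeneous $b\in L^\infty(\R,L^{d/(\alpha-1),\infty})$, we prove existence but not uniqueness. Theorems \ref{thm2} and \ref{thm3} leave out the endpoint $q=d+\alpha-1$ for $E_q$ and, if $d=2$, the range $1<q\leq\alpha$ for $L^\infty(\R,M_q)$.
\end{remark}

\section{Two lemmas}

The first lemma says that a process which starts from a bounded density is unlikely to feel the singularities of a drift that is small in $L^p$. This is where $p>\frac\alpha{\alpha-1}$ is needed. The quantities $\kappa_r$ and $[\,\cdot\,]_{\sigma,r}$ are defined in Appendix \ref{app}.

\begin{lemma}\label{lem1}
There exist $\varepsilon_0\in\,]0,1[$ and $C_0$, depending only on $d,\alpha,p$, with the following property. Let $b$ be bounded, let $D$ be an open ball, and put $\mathcal I:=\int_0^1\int_D(|b|-\varepsilon_0)_+^p$. Let $X_0$ have a density $\mu_0\leq H$ of total mass at most $1$. Then there is a stopping time $\tau\leq1$, not exceeding the exit time from $D$, such that:
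\begin{enumerate}[label={\rm(\alph*)},leftmargin=*]
\item $\int_0^\tau|b(t,X_t)|^pdt\leq2^p$;
\item $\PP(\tau<1,\ X_\tau\in D)\leq C_0H\mathcal I$;
\item $X_\tau+Z_1-Z_\tau$ has a density $\mu_1\leq C_0+2^{-d-1}H$. If $\mu_0$ vanishes outside $D$, then also $\mu_1(y)\leq C_0\dist(y,D)^{-d-\alpha}$ whenever $\dist(y,D)\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $U:=(|b|-\varepsilon_0)_+\one_{[0,1]\times D}$. Let $\Omega$ be the union of all cylinders $Q_\rho(z)$, $\rho\leq1$, such that $\int_{Q_\rho(z)}U^p>\varepsilon_0^p\rho^d$, and put $W:=U\one_{\Omega^c}+\varepsilon_0$. A cylinder of radius $\rho\leq1$ either lies in $\Omega$ or satisfies, by H\"older's inequality,
\[
\int_{Q_\rho(z)}U\leq C\varepsilon_0\rho^{d+1+\sigma},\qquad\sigma:=\alpha-1-\frac\alpha p>0 .
\]
Hence $[W]_{\sigma,1}\leq C\varepsilon_0$. By \eqref{kato}, we can fix $\varepsilon_0$ so that $\kappa_1(W)\leq2^{-d-2}$.

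Let $\tau$ be the minimum of $1$, the exit time from $D$, the entrance time of $(t,X_t)$ into $\Omega$, and the time at which $\int_0^tU^p(s,X_s)ds$ reaches $1$. Then (a) holds.

The process $Y_t:=X_{t\wedge\tau}+Z_t-Z_{t\wedge\tau}$ has drift $\beta_t$ with $|\beta_t|\leq W(t,Y_t)$. By \eqref{duh}, its densities satisfy
\[
\mu_t\leq\Phi_t*\mu_0+\int_0^t|\nabla\Phi_{t-s}|*(W\mu_s)ds .
\]
We iterate this inequality. The remainder tends to zero in $L^1$ because $W$ is bounded. We get $\mu_t\leq2H$ for $t\leq1$, and then $\mu_1\leq\|\Phi_1\|_\infty+2H\kappa_1(W)$. The tail bound in (c) follows from \eqref{duh} and \eqref{phi}, since $\beta_t=0$ when $Y_t\notin D$ and $\int_0^1|\beta_t|dt\leq2$.

It remains to prove (b). First, $\PP(\int_0^\tau U^p(t,X_t)dt=1)\leq2H\mathcal I$. Next, Vitali's lemma gives disjoint cylinders $Q_{\rho_j}(t_j,x_j)$ from the family defining $\Omega$ whose $5$-fold enlargements cover $\Omega$. They satisfy $\sum_j\rho_j^d\leq\varepsilon_0^{-p}\mathcal I$. Their radii are bounded below because $U$ is bounded, so they are finite in number. Thus, if $\tau$ is the entrance time into $\Omega$, then $(\tau,X_\tau)\in\bar Q_{5\rho_j}(t_j,x_j)$ for some $j$. After time $\tau$ the process $Y$ has no drift. So on this event, with conditional probability at least $c$, it lies in $B_{6\rho_j}(x_j)$ at the deterministic time $1\wedge(t_j+(5\rho_j)^\alpha)$. The event therefore has probability at most $CH\rho_j^d$, and we sum over $j$.
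\end{proof}

\begin{lemma}\label{lem2}
Assume \eqref{H}. Let $I$ be a time interval with $|I|\leq\rho^\alpha$, and let $R\geq\rho$, $\varepsilon>0$. The set of $y\in B_R(x)$ such that $N_\rho(t,y)>\varepsilon$ for some $t\in I$ can be covered by $C\varepsilon^{-m}(R/\rho)^\theta$ balls of radius $\rho$.
\end{lemma}

\begin{proof}
Fix $t_0\in I$. For $y$ in this set and $y'\in B_\rho(y)$ we have $Q_\rho(t,y)\subset Q_{2\rho}(t_0,y')$, so $N_{2\rho}(t_0,y')\geq c\varepsilon$. Take a maximal $\rho$-separated subset and apply \eqref{H} with the radii $2\rho$ and $2R$.
\end{proof}

\section{Proof of Theorem \ref{thm2}(i)}\label{sect_speed}

Fix $T_0\in\,]0,1]$ with $KT_0^{1-1/\alpha}\leq\varepsilon_0/2$, and put
\[
\Pi:=\sup_{s,\,x,\,0<h\leq T_0}h^{-\frac1\alpha}\,\EE_{s,x}\sup_{s\leq t\leq s+h}|A_{s,t}| .
\]
This is finite since $b$ is bounded. As $A$ is continuous, Chebyshev's inequality and the strong Markov property give
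\begin{equation}\label{exp}
\PP_{s,x}\Big(\sup_{s\leq t\leq s+h}|A_{s,t}|\geq2j\,\Pi h^{\frac1\alpha}\Big)\leq2^{-j},\qquad j=1,2,\dots,\quad h\leq T_0 .
\end{equation}
So it suffices to show that $\Pi\leq C$.

Choose a triple $(s,x,h)$ at which the expression defining $\Pi$ is at least $\Pi/2$, and rescale it to $(0,0,1)$. Now $|b|\leq V+\varepsilon_0/2$, the bound defining $\Pi$ and \eqref{exp} hold for all $h\leq1$, and $\EE\sup_{t\leq1}|A_t|\geq\Pi/2$, where $A_t:=A_{0,t}$. We will prove that
\begin{equation}\label{goal}
\PP\Big(\sup_{t\leq1}|A_t|\geq\frac\Pi4\Big)=o(1),
\end{equation}
where $o(1)$ tends to zero as $\Pi\to\infty$, uniformly in $b$. By the strong Markov property, \eqref{goal} gives $\EE\sup_{t\leq1}|A_t|\leq\Pi/4+o(1)\Pi$. Hence $\Pi$ cannot be large.

Fix an integer $n>\frac4{2-\alpha}$ and put
\[
M:=\lfloor\Pi^{2/n}/3\rfloor,\qquad L:=3M,\qquad\ell_k:=\tfrac18\Pi L^{-k}\ \ (0\leq k\leq n),\qquad r:=\ell_n .
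\]
Thus $L\asymp\Pi^{2/n}$ and $r\asymp\Pi^{-1}$. Let $\Lambda\asymp\log\Pi$ be a power of $2$, and let $\varepsilon:=\Lambda^{-d-2}$. Define the good set
\[
\mathcal G:=\{z\mid N_\rho(z)\leq\varepsilon\ \text{ for all }\rho=2^ir\leq\ell_1,\ i\geq0\}.
\]
This definition involves $O(\log\Pi)$ scales. Let $T$ be the first time when $|A_t|=\ell_0$.

\medskip

Step 1.~\textit{A tree of time intervals.} Suppose that $T\leq1$. The root, of level $0$, is $[0,T]$. A node of level $k$ is an interval $[a,c]$, where $c$ is the first time after $a$ with $|A_c-A_a|=\ell_k$. If $k<n$, it has $M$ children $[a_j,c_j]$, $0\leq j<M$. Here $a_j$ is the first time $t\geq a$ with $|A_t-A_a|=3j\ell_{k+1}$, and $c_j$ is the first time $t>a_j$ with $|A_t-A_{a_j}|=\ell_{k+1}$.

The children are disjoint subintervals of $[a,c]$. The image of the $j$-th child under $A$ lies in the shell $\{y\mid||y-A_a|-3j\ell_{k+1}|\leq\ell_{k+1}\}$. Consequently,
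\begin{equation}\label{shell}
\text{a ball of radius }\rho\text{ meets the images of at most }C(1+\rho/\ell_{k+1})\text{ children}.
\end{equation}
There are $M^k=3^{-k}\ell_0/\ell_k$ nodes of level $k$. The $M^n\asymp\Pi^2$ nodes of level $n$ are called leaves.

\medskip

Step 2.~\textit{Most leaves stay in $\mathcal G$.} Call a node $I$ of level $k\leq n-2$ \textit{regular} if $|I|\leq\ell_{k+2}^\alpha$ and $\osc_IZ\leq\ell_{k+2}$.

Let $J(\ell)$ be the largest number of disjoint subintervals of $[0,1]$ each of which has length greater than $\ell^\alpha$ or $Z$-oscillation greater than $\ell$. An interval of the latter kind contains one of the successive times at which $Z$ has moved by more than $\ell/2$. So \eqref{phi} gives $\EE J(\ell)\leq C\ell^{-\alpha}$. The proportion of irregular nodes of level $k$ is at most $J(\ell_{k+2})M^{-k}$, and the expectation of this quantity is at most
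\[
C\ell_{k+2}^{-\alpha}\,\ell_k\,\Pi^{-1}=CL^2\ell_{k+2}^{1-\alpha}\,\Pi^{-1}\leq C\Pi^{\frac4n+\alpha-2}=o(1).
\]
Hence, outside an event of probability $o(1)$, at most a quarter of the leaves have an irregular ancestor.

Each scale $\rho=2^ir\leq\ell_1$ lies in $[\ell_{k+2},\ell_{k+1}]$ for some $0\leq k\leq n-2$. Let $I=[a,c]$ be a regular node of that level. For $t\in I$ we have $|X_t-X_a+A_t-A_a|\leq\rho$, and so $|X_t-X_a|<2\ell_k$. Also, $|I|\leq\rho^\alpha$. By Lemma \ref{lem2}, the set
\[
\{A_t\mid t\in I,\ N_\rho(t,X_t)>\varepsilon\}
\]
is covered by $C\varepsilon^{-m}(\ell_k/\rho)^\theta$ balls of radius $2\rho$. By \eqref{shell}, applied twice, each of these balls meets the images of at most $C\rho/\ell_{k+2}$ of the $M^2=\ell_k/(9\ell_{k+2})$ grandchildren of $I$. So the proportion of grandchildren of $I$ on which $N_\rho(t,X_t)$ exceeds $\varepsilon$ at some time is at most
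\[
C\varepsilon^{-m}(\ell_k/\rho)^{\theta-1}\leq C\varepsilon^{-m}L^{\theta-1}.
\]
Since $\theta<1$, the sum of these proportions over all scales is $o(1)$. We conclude that, outside an event of probability $o(1)$, if $T\leq1$, then on at least half of the leaves $(t,X_t)$ stays in $\mathcal G$.

\medskip

Step 3.~\textit{The process jumps from $\mathcal G$.} Put $h_0:=(r\Pi^{-1}\Lambda^{-2})^\alpha$. Apply \eqref{exp} on the intervals $[jh_0,(j+2)h_0]$, $0\leq j\leq h_0^{-1}$. It shows that, outside an event of probability $Ch_0^{-1}2^{-c\Lambda^2}=o(1)$, every leaf has length at least $h_0$. Together with Step 2, this gives, outside an event of probability $o(1)$,
\begin{equation}\label{goodtime}
T\leq1\quad\Longrightarrow\quad r^{-\alpha}\int_0^T\one_{\mathcal G}(t,X_t)dt\geq c\,\Pi^{2-\alpha}\Lambda^{-2\alpha}.
\end{equation}
The right-hand side tends to infinity because $\alpha<2$.

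Let $S$ be the first time $t$ such that $(t,X_{t-})\in\mathcal G$ and $r\leq|\Delta Z_t|\leq2r$. By the compensation formula, $r^{-\alpha}\EE\int_0^S\one_{\mathcal G}(t,X_t)dt\leq C$. So \eqref{goodtime} yields
\begin{equation}\label{ST}
\PP(T\leq1,\ T\leq S)=o(1).
\end{equation}

\medskip

Step 4.~\textit{After this jump the drift is slow.} Condition on $\mathcal F_{S-}$, on the event $S<\infty$, and put $(t_0,x_0):=(S,X_{S-})\in\mathcal G$. The jump is distributed according to the normalized L\'evy measure on $\{r\leq|y|\leq2r\}$. Hence $X_S$ has a density bounded by $Hr^{-d}$, where we take the constant $H\geq2^{d+1}C_0$.

Put $\rho_i:=2^ir$ and $t_{i+1}:=t_i+\rho_i^\alpha$ for $0\leq i\leq i_*$, where $1\leq\rho_{i_*}<2$. We apply Lemma \ref{lem1} successively on the cylinders $[t_i,t_{i+1}]\times B_{\Lambda\rho_i}(x_0)$, each rescaled by $\rho_i$. At step $i$, the initial measure is the law of $X_{t_i}$ restricted to the event that all previous steps ended with $\tau=1$. Since $2^d(C_0+2^{-d-1}H)\leq H$, assertion (c) shows by induction that its rescaled density is at most $H$.

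The $i$-th cylinder lies in $Q_{\Lambda\rho_i}(t_0,x_0)$, and $\Lambda\rho_i\leq\ell_1$ for large $\Pi$. So, at each step,
\[
\mathcal I\leq\Lambda^dN_{\Lambda\rho_i}(t_0,x_0)^p\leq\Lambda^{-2}.
\]
By (a), step $i$ contributes at most $2\rho_i$ to $\int|b(t,X_t)|dt$. Therefore the process can leave the ball during step $i$ only if $\sup_{t_0\leq t\leq t_{i+1}}|Z_t-Z_{t_0}|\geq\Lambda\rho_i/2$. As $t_{i+1}-t_0\leq2\rho_i^\alpha$, this has probability at most $C\Lambda^{-\alpha}$. By (b), the probability that some step ends with $\tau<1$ is at most $C(\Lambda^{-2}+\Lambda^{-\alpha})\log\Pi=o(1)$. If no step does, then $\int_S^{S+1}|b(t,X_t)|dt\leq8$.

Thus, on $\{S<T\leq1\}$ and outside an event of probability $o(1)$, we have $\sup_{t\leq1}|A_t|\leq\Pi/8+8<\Pi/4$. Combined with \eqref{ST}, this proves \eqref{goal}. \hfill\qed

\section{Proof of Theorem \ref{thm2}(ii), (iii) and Corollary \ref{cor1}}

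\subsection*{Assertion (ii)}
By \eqref{speed} and \eqref{phi}, there is $a\in\,]0,1[$ such that
\begin{equation}\label{exit}
\PP_{s,x}\Big(\sup_{s\leq t\leq s+a\rho^\alpha}|X_t-x|\geq\frac\rho{10}\Big)\leq\frac12,\qquad\rho\leq1.
\end{equation}
Let $D=[t_0,t_0+a\rho^\alpha[\,\times B_\rho(x_0)$, let $(s,x)\in D$ with $|x-x_0|\leq\rho/2$, and let $F$ be a compact subset of $D\cap\{t\geq s\}$. Denote by $\pi$ the probability that $(t,X_t)$ hits $F$ before leaving $D$. With probability at least $\frac12-\pi$, the process reaches the top of $D$ without hitting $F$. Counting the jumps into $F$ by the compensation formula, we get $\pi\geq c|F|\rho^{-d-\alpha}(\frac12-\pi)$. Hence
\begin{equation}\label{hit}
\pi\geq c|F|\rho^{-d-\alpha}.
\end{equation}

We now argue as in \cite{BL}. By rescaling, assume that $\rho=1$ in \eqref{holder} and $\|u\|_\infty+\|f\|_\infty\leq1$. Let $(t_0,x_0)$ be the earlier of the points $z_1,z_2$. For a small $\nu\leq\frac12$ put
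\[
\rho_k:=\nu^k/2,\qquad D_k:=[t_0,t_0+a\rho_k^\alpha[\,\times B_{\rho_k}(x_0),\qquad D_{-1}:=\R^{d+1},\qquad o_k:=\osc_{D_k}u.
\]
Fix $k\geq1$. Replacing $u$ by $-u$ if needed, we may assume that $u\leq\sup_{D_{k-1}}u-o_{k-1}/2$ on a compact subset $F$ of the later half of $D_k$ with $|F|\geq|D_k|/5$.

Start at a point of $D_{k+1}$, and stop upon hitting $F$ or leaving $D_k$. By \eqref{hit}, $F$ is hit with probability at least $c_0>0$, where $c_0$ does not depend on $\nu$. By the compensation formula, the stopped position lies outside $D_{k-j}$, $j\geq1$, with probability at most $C\nu^{j\alpha}$. Therefore
\[
o_{k+1}\leq\Big(1-\frac{c_0}2\Big)o_{k-1}+C\sum_{j=1}^k\nu^{j\alpha}o_{k-j-1}+\rho_k^\alpha .
\]
If $\nu$ is small enough, induction gives $o_k\leq C(1-c_0/4)^{k/2}$. This is \eqref{holder}.

\subsection*{Assertion (iii)}
The next lemma uses a jump which is large compared with the time remaining until $t=1$.

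\begin{lemma}\label{lem3}
Let $b$ be bounded, $|b|\leq V+\varepsilon_0$, where $V$ satisfies \eqref{H}. For every $\eta>0$ there exist $\zeta>0$ and $C_\eta$, independent of $x$ and $\|b\|_\infty$, and a stopping time $\tau\leq1$ such that, under $\PP_{0,x}$:
\begin{enumerate}[label={\rm(\alph*)},leftmargin=*]
\item $\PP(\tau<1)\leq\eta$, and $\int_{1-\zeta}^1|b(t,X_t)|^pdt\leq C_\eta$ on $\{\tau=1\}$;
\item the density of $Y:=X_\tau+Z_1-Z_\tau$ is at most $C_\eta\Phi_1(\cdot-x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda>2$. Let $S$ be the first time $t<1$ at which $|\Delta Z_t|(1-t)^{-1/\alpha}\in[\Lambda,2\Lambda]$, and let $T$ be the first time when $|A_{0,t}|=R$. Put
\[
\tau_0:=S\wedge T\wedge(1-\zeta),\qquad\mathcal E:=\{S<T\wedge(1-\zeta)\}\in\mathcal F_{S-}.
\]
The jumps in question have intensity $c\Lambda^{-\alpha}(1-t)^{-1}$. So, by \eqref{speed}, $\PP(\mathcal E^c)\leq\zeta^{c\Lambda^{-\alpha}}+C/R$. On $\mathcal E^c$ we set $\tau:=\tau_0$.

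On $\mathcal E$, condition on $\mathcal F_{S-}$ and rescale by $(1-S)^{1/\alpha}\in[\zeta^{1/\alpha},1]$ around $(S,X_{S-})$. Let $\tau$ be given by Lemma \ref{lem1} with $D=B_{4\Lambda}(0)$ and $H=C\Lambda^{-d}$. In the new variables, Fubini's theorem, H\"older's inequality and \eqref{H} give
\[
\mathcal I\leq C\int_{B_{5\Lambda}(0)}N_1(0,y)^pdy\leq C\Lambda^{d-(d-\theta)p/m}.
\]
The process leaves $D$ by time $\tau$ only if the rescaled noise exceeds $\Lambda$. Hence
\[
\PP(\tau<1,\ \mathcal E)\leq C\Lambda^{-(d-\theta)p/m}+C\Lambda^{-\alpha}.
\]
We choose $\Lambda$, and then $\zeta$ and $R$. This gives (a).

On $\mathcal E$, Lemma \ref{lem1}(c) bounds the conditional density of $Y$ by $C_\eta(1+|y-X_{S-}|)^{-d-\alpha}$. On $\mathcal E^c$, its density given $\mathcal F_{\tau_0}$ is $\Phi_{1-\tau_0}(y-X_{\tau_0})$. The points $X_{S-}$ and $X_{\tau_0}$, respectively, are within $R+2\Lambda$ of $x+Z_{\tau_0}$, and $1-\tau_0\geq\zeta$. So, by \eqref{phi}, both densities are at most $C_\eta\Phi_{1-\tau_0}(y-x-Z_{\tau_0})$. The expectation of the latter is $C_\eta\Phi_1(y-x)$.
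\end{proof}

Let $C_*$ be the constant $C_\eta$ for $\eta=\frac18$. Fix $m_1$ so large that $C_*^{1/m_1}8^{-1+1/m_1}\leq\frac12$. Let $\Gamma$ be the best constant in \eqref{kernel} over all $0<t-s\leq T_0$. It is finite by \eqref{apriori}.

Rescale $[s,t]$ to $[0,1]$ and put $\Theta(r,\cdot):=\Phi_{1-r}*f^{m_1}$. By Lemma \ref{lem3}(b), $\EE\,\Theta(\tau,X_\tau)\leq C_*\Theta(0,x)$. The strong Markov property and H\"older's inequality give
\begin{align*}
P^{0,1}f(x)&\leq\EE\big[\Theta(\tau,X_\tau)^{\frac1{m_1}};\tau=1\big]+\Gamma\,\EE\big[\Theta(\tau,X_\tau)^{\frac1{m_1}};\tau<1\big]\\
&\leq\Big(C_*^{\frac1{m_1}}+\frac\Gamma2\Big)\Theta(0,x)^{\frac1{m_1}}.
\end{align*}
Hence $\Gamma\leq2C_*^{1/m_1}$. Composing at most $\lceil1/T_0\rceil$ such estimates, we obtain \eqref{kernel}. The Krylov bound follows by H\"older's inequality if $n\geq m_1$ and $n>1+d/\alpha$. \hfill\qed

\subsection*{Proof of Corollary \ref{cor1}}
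Let $f\in C_c^\infty(\R^d)$. By \eqref{speed} and \eqref{holder}, the functions $P_n^{s,t}f(x)$ are equicontinuous in $(s,t,x)$ and vanish as $|x|\to\infty$, uniformly in $n$ and for bounded $t-s$. The Arzel\`a--Ascoli theorem gives a subsequence converging to a backward Feller evolution family. It is conservative by \eqref{speed}. Estimates \eqref{holder} and \eqref{kernel} pass to the limit, and the former gives the strong Feller property.

Fix an initial point. By \eqref{speed} and Kolmogorov's criterion, the pairs $(Z,A^n)$ are tight. Passing to a subsequence and to a Skorokhod representation, we may assume that almost surely $Z^n\to Z$ in the Skorokhod topology and $A^n\to A$ locally uniformly. The limit $A$ satisfies \eqref{speed}, so it has the required H\"older continuity. The increments of $Z$ are independent of the past of $(Z,A)$. The process $X_t=x-A_t+Z_t-Z_s$ is Markov with transition operators $P^{s,t}$.

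Approximate $b$ locally in measure by continuous fields, and apply the Krylov bound to the indicators of the exceptional sets. This shows that $\dot A^n_t=b_n(t,X^n_t)\to b(t,X_t)$ in measure $dt\,d\PP$ on bounded time intervals. Along a subsequence, the convergence holds almost everywhere.

Fix $t_0>s$ and $\eta>0$. By Lemma \ref{lem3}(a), rescaled, there exist $\zeta'>0$ and $C'$ such that
\[
\PP\Big(\int_{t_0-\zeta'}^{t_0}|\dot A^n_t|^pdt\leq C'\Big)\geq1-\eta\qquad\text{for all }n .
\]
With probability at least $1-\eta$, this bound holds for infinitely many $n$. Along these, $\dot A^n\to b(\cdot,X)$ in $L^1(t_0-\zeta',t_0)$. Since $\eta$ is arbitrary, almost surely $A$ is an indefinite integral of $b(t,X_t)$ on some left neighbourhood of $t_0$.

Let $G$ be the open set of times near which $A$ is such an integral. By Fubini's theorem, almost surely almost every $t_0$ either lies in $G$ or is the right endpoint of one of the countably many components of $G$. So $G$ has full measure. \hfill\qed

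\section{Proof of Proposition \ref{prop1}}

Let the ball be $B_\rho:=B_\rho(0)$, and let $\|f\|_\infty\leq1$. Put $u:=\Res_bf$ and $v:=u-u(0)$. Then $v$ is a bounded continuous time-independent solution of \eqref{pde} on the whole space, with right-hand side $f-u$ bounded by $2$. Define
\[
\Tail_\rho(g):=\int_{\R^d}\frac{g(y)\,dy}{(\rho+|y|)^{d+\alpha}},\qquad\Psi(\rho):=1+\Tail_\rho(|v|).
\]
The function $\Psi$ is non-increasing, and $\Psi(\rho)\leq2^{d+\alpha}\Psi(2\rho)$. In Steps 1--3, $\rho$ is a free parameter.

\medskip

Step 1.~\textit{For $\rho\leq1$,}
\begin{equation}\label{harn}
\sup_{B_{4\rho}}|v|\leq C\rho^\alpha\Psi(\rho),\qquad\Psi(\rho)\leq C\big(1+\min_\pm\Tail_\rho(v_\pm)\big).
\end{equation}
Put $w(y):=v(\rho y)/(\rho^\alpha\Psi(\rho))$ and $\omega:=1/\Psi(\rho)$. Then $w$ solves the rescaled equation with right-hand side bounded by $2\omega$, and $\Tail_1(|w|)+\omega=1$.

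Let $\Sigma:=\sup_{B_8}(8-|x|)^d|w(x)|$. For $x\in B_8$ put $\varrho:=(8-|x|)/8$. The function $w\one_{B_{2\varrho}(x)}$ is bounded by $C\Sigma\varrho^{-d}$. By the compensation formula, it solves \eqref{pde} in $B_\varrho(x)$ with right-hand side bounded by $C\varrho^{-d-\alpha}$. So \eqref{holder} gives
\[
|w(x)-w(y)|\leq C\big(|x-y|/\varrho\big)^\gamma\varrho^{-d}(\Sigma+1),\qquad y\in B_{\varrho/2}(x).
\]
Averaging over $y\in B_{\nu\varrho}(x)$, we get $\Sigma\leq C\nu^{-d}+C\nu^\gamma(\Sigma+1)$. Taking $\nu$ small, we find $\Sigma\leq C$ and $\|w\|_{C^\gamma(B_4)}\leq C$. This gives the first inequality in \eqref{harn}.

For the second one we must bound $\epsilon:=\Tail_1(w_-)+\omega$ from below; the case of $w_+$ is symmetric. Suppose that $\epsilon\leq\frac14$. The H\"older bound gives $\sup_{B_3}w_-\leq C\epsilon^{\gamma/(d+\gamma)}$. Fix a constant $\nu\leq1$ such that $\int_{B_\nu}|w|\leq\frac14$. Then $\Tail_1(w_+\one_{B_\nu^c})\geq\frac12$.

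Let $\tau$ be the exit time of the rescaled process from $B_\nu$. We have $\EE_0\tau\geq c$ by \eqref{exit}, and $\EE_0\tau\leq C$ because a large jump forces an exit. By the compensation formula,
\[
\EE_0w_+(X_\tau)\geq c,\qquad\EE_0w_-(X_\tau)\leq\sup_{B_3}w_-+C\epsilon .
\]
Since $0=w(0)\geq\EE_0w(X_\tau)-2\epsilon\,\EE_0\tau$, we get $\epsilon\geq c$.

\medskip

Step 2.~\textit{Let $\rho\leq\frac12$, $x\in\bar B_\rho$, and let $\tau$ be the exit time from $B_{2\rho}$. Then}
\begin{gather}
\EE_x\tau\leq C\rho^\alpha,\qquad\EE_x|v(X_\tau)|\leq C\rho^\alpha\Psi(\rho),\label{e1}\\
\EE_x\int_0^\tau e^{-t}\one_{\{|X_t|>\rho\}}dt\geq c\rho^\alpha,\label{e2}\\
\EE_x\int_0^\tau\Psi(|X_t|)dt\leq C\rho^\alpha\Psi(\rho).\label{e3}
\end{gather}
The first bound in \eqref{e1} holds because a jump longer than $4\rho$ forces an exit. For the second, we use \eqref{harn} on $B_{4\rho}$ and the compensation formula outside $B_{4\rho}$.

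By \eqref{hit}, with probability at least $c$ the process enters the annulus $\frac54\rho\leq|y|\leq\frac74\rho$ before time $\tau\wedge1$. By \eqref{exit}, it then stays in $B_{2\rho}\setminus\bar B_\rho$ for time $a\rho^\alpha$ with probability at least $\frac12$. This gives \eqref{e2}.

To prove \eqref{e3}, we apply the Meyer--Tanaka formula \cite[Ch.\,IV, Sect.\,7]{Pr} to the semimartingale $\xi_t:=v(X_t)$. Dropping the local time, which is non-negative, we have
\[
|\xi_t|\geq|\xi_0|+\int_0^t{\rm sgn}(\xi_{s-})d\xi_s+\sum_{s\leq t}\big(|\xi_s|-{\rm sgn}(\xi_{s-})\xi_s\big).
\]
Each term of the sum equals $2v_-(X_s)$ or $2v_+(X_s)$, according to the sign of $\xi_{s-}$. The process $\xi_t+\int_0^t(f-u)(X_s)ds$ is a martingale. Using the compensation formula and $|y-X_t|\leq|X_t|+|y|$, we obtain
\[
\EE_x|v(X_\tau)|\geq\EE_x\int_0^\tau\big(c\min_\pm\Tail_{|X_t|}(v_\pm)-2\big)dt .
\]
Now \eqref{e3} follows from \eqref{harn} and \eqref{e1}. (The process spends zero time at the origin, by \eqref{apriori}.)

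\medskip

Step 3.~\textit{Hole filling.} Let $S_1$ be the entrance time into $\bar B_\rho$. Let $\tau_i$ be the first exit from $B_{2\rho}$ after $S_i$, and let $S_{i+1}$ be the next entrance into $\bar B_\rho$. Put
\[
\mathcal N(\rho):=\EE_0\sum_{i\geq1}e^{-S_i},\qquad\phi(\rho):=\EE_0\int_0^\infty e^{-t}\Psi(|X_t|)\one_{\bar B_\rho}(X_t)dt .
\]
We apply \eqref{e2} and \eqref{e3} on the intervals $[S_i,\tau_i]$. For $\rho\leq\frac12$ this gives $\mathcal N(\rho)\leq C\rho^{-\alpha}$ and
\[
c\,\phi(\rho)\leq\mathcal N(\rho)\rho^\alpha\Psi(\rho)\leq C\big(\phi(2\rho)-\phi(\rho)\big).
\]
Since $|v|\leq2$, it follows that $\phi(\frac12)\leq C$. It also follows that $\phi(\rho)\leq(1-c)\phi(2\rho)$. Hence $\phi(\rho)\leq C\rho^\delta$ for some $\delta>0$, and $\mathcal N(\rho)\rho^\alpha\Psi(\rho)\leq C\rho^\delta$ for $\rho\leq\frac14$.

Define the escape probability
\[
\mathsf e:=\sup_{x\in\bar B_\rho}\EE_x[1-e^{-S_2}]>0 .
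\]
By the strong Markov property, $\mathcal N(\rho)\geq\sum_{i\geq0}(1-\mathsf e)^i=1/\mathsf e$. Therefore
\begin{equation}\label{key}
\rho^\alpha\Psi(\rho)\leq C\rho^\delta\,\mathsf e .
\end{equation}

\medskip

Step 4.~Let $\tilde u,\tilde\Psi,\tilde{\mathsf e}$ correspond to $\tilde b$, and put $U:=u-\tilde u$. By symmetry, we may assume that $\tilde{\mathsf e}\leq\mathsf e$. Below, $X$ has drift $b$. The two processes have the same law up to time $S_1$, so
\begin{equation}\label{Uharm}
U(y)=\EE_y\big[e^{-S_1}U(X_{S_1})\big],\qquad y\in\R^d .
\end{equation}
The proof of \eqref{e1} applies also to $\tilde u-\tilde u(0)$ along $X$, with $\tilde\Psi$ in place of $\Psi$. Using \eqref{harn}, \eqref{e1} and \eqref{key} for both drifts, together with $|U|\leq2$ and $\Psi\geq1$, we find that for $x\in\bar B_\rho$
\[
|U(x)-U(0)|\leq C\rho^\delta\mathsf e,\qquad\big|\EE_x[e^{-\tau_1}U(X_{\tau_1})]-U(0)\big|\leq C\rho^\delta\mathsf e .
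\]
On the other hand, by \eqref{Uharm},
\[
\EE_x[e^{-\tau_1}U(X_{\tau_1})]=\EE_x[e^{-S_2}U(X_{S_2})]=U(0)\,\EE_xe^{-S_2}+O(\rho^\delta\mathsf e).
\]
Thus $|U(0)|\,\EE_x[1-e^{-S_2}]\leq C\rho^\delta\mathsf e$. We take the supremum over $x\in\bar B_\rho$ and divide by $\mathsf e$, obtaining $|U(0)|\leq C\rho^\delta$. Hence $|U|\leq C\rho^\delta$ on $\bar B_\rho$ and, by \eqref{Uharm}, on $\R^d$. \hfill\qed

\section{Proof of Theorem \ref{thm1}}\label{sect_thm1}

Step 1.~\textit{Heavy cells.} In case \eqref{A}, a \textit{cell} of size $\rho=2^{-j}$ is a set $\R\times Q$, where $Q$ is a dyadic cube of side $\rho$. In case \eqref{B}, a cell of size $\rho=2^{-j/\alpha}$ is a set $I\times\R^d$, where $I$ is a dyadic interval of length $\rho^\alpha$. Fix $\sigma\in\,]0,\alpha-1[$. Call a cell $\mathcal C$ of size $\rho$ \textit{heavy} if
\[
\sup_z\int_{Q_\rho(z)\cap\mathcal C}V>\rho^{d+1+\sigma}.
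\]
Put $l:=p_0$ in case \eqref{A} and $l:=q_0$ in case \eqref{B}. We claim that
\begin{equation}\label{count}
\text{there are at most }C\rho^{-\sigma l}\text{ heavy cells of size }\rho .
\end{equation}
In case \eqref{A}, a heavy cube has $\int_QV\geq c\rho^\sigma|Q|^{1-1/l}$. In case \eqref{B}, a heavy interval has $\int_I\|V(t)\|_{L^{p_0,\infty}}dt\geq c\rho^\sigma|I|^{1-1/l}$. So \eqref{count} follows from the inequality $\int_E|g|\leq C\|g\|_{L^{l,\infty}}|E|^{1-1/l}$, applied to the union of these cubes or intervals.

Let $r\leq1$ be one of the cell sizes, and let $F$ be the union of the heavy cells of size at most $r$. For $|g|\leq V+K$ put $g':=g\one_{F^c}$. A cylinder of radius $\rho\leq r$ meets boundedly many cells of comparable size, and each of them is either contained in $F$ or not heavy. Hence $[g']_{\sigma,r}\leq C$. By \eqref{kato} and \eqref{interp}, there exist $r_0,\vartheta>0$ such that, for $r\leq r_0$,
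\begin{equation}\label{clean}
\kappa_r(g')\leq\tfrac12,\qquad\kappa_r(g')\leq C\|g\|_*^\vartheta .
\end{equation}

\medskip

Step 2.~\textit{Proof of \eqref{stab} for bounded drifts.} Let $\|f\|_\infty\leq1$. We first observe that setting the drift equal to zero on one small cell of size $\rho$ changes $\Res_bf$ by at most $C\rho^\delta$, for some $\delta>0$. In case \eqref{A} this is Proposition \ref{prop1}. In case \eqref{B}, the two resolvents coincide after the time interval $I$. By \eqref{holder} they differ by at most $C\rho^\gamma$ during $I$, and hence, by the Markov property, also before $I$.

Given $b$ and $\tilde b$, use Step 1 with $V:=(|b|-K)_++(|\tilde b|-K)_+$ and $\sigma l\leq\delta/2$. Since $V$ is bounded and $\sigma<\alpha-1$, there are finitely many heavy cells of size at most $r$. We remove the drift from them one at a time. All intermediate drifts belong to the original class. So, by \eqref{count},
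\[
\|\Res_bf-\Res_{b'}f\|_\infty+\|\Res_{\tilde b}f-\Res_{\tilde b'}f\|_\infty\leq C\sum_{\rho\leq r}\rho^{\delta-\sigma l}\leq Cr^{\delta/2}.
\]
By \eqref{ito},
\[
\Res_{b'}f-\Res_{\tilde b'}f=\Res_{\tilde b'}\big((\tilde b'-b')\cdot\nabla\Res_{b'}f\big).
\]
By \eqref{clean} and \eqref{res}, the norm of this function is at most $Cr^{-\alpha}\|b-\tilde b\|_*^\vartheta$. Optimizing in $r\leq r_0$, we obtain \eqref{stab}.

\medskip

Step 3.~\textit{Assertions (i)--(iii).} By Corollary \ref{cor1}, every regularization has a convergent subsequence, and the limit has the properties listed in (i) and (iii). We show that any two convergent regularizations $b_n,\tilde b_n$ have the same limit.

Let $\chi_R$ be the indicator of $B_R(0)$ in case \eqref{A}, and of $Q_R(0)$ in case \eqref{B}. Then $\|\chi_R(b_n-\tilde b_n)\|_*\to0$, so $\Res_{\chi_Rb_n}f-\Res_{\chi_R\tilde b_n}f\to0$ by Step 2. By \eqref{speed}, at each point $\Res_{b_n}f-\Res_{\chi_Rb_n}f\to0$ as $R\to\infty$, uniformly in $n$. The same is true for $\tilde b_n$. Hence the two limit families have the same resolvent.

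In case \eqref{B}, this holds for all $f\in C_c(\R^{d+1})$, which determines $P^{s,t}$. In case \eqref{A}, the limits are strongly continuous semigroups on $C_\infty$, and such a semigroup is determined by its resolvent at one point. This proves (i) and (iii).

To get (ii), apply Step 2 to the cutoffs of $b$ and $\tilde b$ at height $n$. They converge in $\|\cdot\|_*$ because $\||b|^p\|_*+\||\tilde b|^p\|_*\leq C$. We pass to the limit for continuous $f$, which suffices for a bound in total variation.

\medskip

Step 4.~\textit{Weak existence in case \eqref{B}.} Let $b$ be bounded and $0\leq g\leq|b|$. We claim that, for some $\gamma_2>0$,
\begin{equation}\label{kry}
\Xi:=\sup_{s,\,x,\,h\leq1}h^{-\frac1\alpha}\EE_{s,x}\int_s^{s+h}g(t,X_t)dt\leq C,\qquad\EE_{s,x}\int_s^{s+1}g(t,X_t)dt\leq C\|g\|_*^{\gamma_2}.
\end{equation}
Use Step 1 with $V:=(|b|-K)_+$ and $\sigma l\leq\frac12$, and put $u:=\Res_{b'}g'$. By \eqref{clean} and \eqref{res}, $\|u\|_\infty+\|\nabla u\|_\infty\leq Cr^{-\alpha}\|g\|_*^\vartheta$.

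By \eqref{ito}, the process $e^{-(t-s)}u(t,X_t)+\int_s^te^{-(t'-s)}g'(t',X_{t'})dt'$ is a martingale between heavy intervals. Let $[t_0,t_1]$ be a maximal heavy interval of size $\rho$, intersected with $[s,\infty[$. There $b'=0$ and $g'=0$, so $u(t_0,\cdot)=e^{-(t_1-t_0)}\Phi_{t_1-t_0}*u(t_1,\cdot)$. Hence, by \eqref{speed}, the expected increment of the above process over $[t_0,t_1]$ is at most $\|\nabla u\|_\infty\EE|A_{t_0,t_1}|\leq C\rho\|\nabla u\|_\infty$ in absolute value. Summing with the help of \eqref{count}, we get $\Res_bg'\leq Cr^{-\alpha}\|g\|_*^\vartheta$.

The heavy intervals themselves contribute at most $C\Xi\sum_{\rho\leq r}\rho^{1-\sigma l}$ to $\EE\int g$. So
\begin{equation}\label{kry2}
\EE_{s,x}\int_s^{s+1}g(t,X_t)dt\leq Cr^{-\alpha}\|g\|_*^\vartheta+Cr^{\frac12}\Xi .
\end{equation}
Rescaling the pair $(b,g)$ by a factor at most $1$ preserves \eqref{B} and the bound $\|g\|_*\leq C$, and does not increase $\Xi$. Thus $\Xi\leq Cr^{-\alpha}+Cr^{1/2}\Xi$. As $\Xi$ is finite, a small fixed $r$ gives $\Xi\leq C$. Optimizing \eqref{kry2} in $r$ completes the proof of \eqref{kry}.

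Apply \eqref{kry} to $b_n$ and $g=|b_n|\one_{\{|b_n|>k\}}$, for which $\|g\|_*\leq Ck^{1-p}$. It shows that $b_n(t,X_t^n)$ is uniformly integrable with respect to $dt\,d\PP$ on bounded time intervals. Hence, in the proof of Corollary \ref{cor1}, $A_t=\int_s^tb(t',X_{t'})dt'$. Estimate \eqref{absint} with $\eta=\frac1\alpha$ follows from \eqref{kry} and Fatou's lemma.

\medskip

Step 5.~\textit{Uniqueness in case \eqref{B}.} Let $X$ be a weak solution satisfying \eqref{absint}. We may assume that $\eta\leq\frac1\alpha$. Use Step 1 with $\sigma l\leq\alpha\gamma\eta/2$. Let $f\in C_c(\R^{d+1})$ vanish for times greater than $T$, and put
\[
b_n':=b\one_{\{|b|\leq n\}}\one_{F^c},\qquad u:=\Res_{b_n'}f .
\]
By \eqref{res}, $\|\nabla u\|_\infty\leq C/r$. By \eqref{holder}, $u$ is H\"older continuous uniformly in $n$ and $r$. If $t_0<T$ and $|\xi|\leq1$ is $\mathcal F_{t_0}$-measurable, then \eqref{ito} gives
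\[
\EE\Big[\xi\Big(e^{-t_0}u(t_0,X_{t_0})-\int_{t_0}^Te^{-t}f(t,X_t)dt\Big)\Big]=\EE\Big[\xi\int_{t_0}^Te^{-t}\big((b-b_n')\cdot\nabla u\big)(t,X_t)dt\Big].
\]

The times outside the heavy intervals contribute to the right-hand side at most
\[
Cr^{-1}\EE\int_{t_0}^T\big(|b|\one_{\{|b|>n\}}\big)(t,X_t)dt,
\]
which tends to zero as $n\to\infty$. For a maximal heavy interval of size $\rho$, intersected with $[t_0,T]$, we use \eqref{ito} again to express its contribution through the increment of $e^{-t}u(t,X_t)$ and the integral of $f$. By the H\"older continuity of $u$ and \eqref{absint}, this contribution is at most $C\rho^{\alpha\gamma\eta}$. By \eqref{count}, all heavy intervals together contribute at most $Cr^{\alpha\gamma\eta/2}$.

Let $n\to\infty$ and then $r\to0$. The total length of the heavy intervals tends to zero, so $\|b-b_n'\|_*\to0$, and $u\to\Res_bf$ uniformly by \eqref{stab}. Hence
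\[
\EE\Big[\int_{t_0}^\infty e^{-(t-t_0)}f(t,X_t)dt\ \Big|\ \mathcal F_{t_0}\Big]=\Res_bf(t_0,X_{t_0}).
\]
Since $f$ is arbitrary and $X$ is right-continuous, $X$ is a Markov process with transition operators $P^{s,t}$. \hfill\qed

\section{Proof of Theorem \ref{thm3}}

The classes $E_q$ decrease with $q$, so we may assume that $\beta:=d+\alpha-q\in\,]1,\alpha[$. Fix an integer $N$ with $N^{\alpha-1}\geq8$ and $N^{\beta-1}>2$. Put
\begin{gather*}
M:=2N,\qquad\eta:=\frac1{8M^2},\qquad L:=4\log(8N)\geq16,\\
r_k:=N^k,\qquad D_k:=M^k,\qquad T_k:=\varepsilon r_k^\alpha,
\end{gather*}
where $\varepsilon>0$ will be small. Write $x=(x_1,y)$ and $X=(X^1,Y)$. We construct velocity fields $v_k$, that is, drifts $-v_k$, supported in the time interval $[0,T_k[$.

The \textit{conveyor} of level $k$ is the field
\[
w_k(x):=LT_k^{-1}\one_{U_k}(x)\,(r_k,-y),\qquad U_k:=[-3r_k,D_k]\times\{|y|\leq3r_k\}.
\]
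It satisfies $|w_k|\leq Cr_k^{1-\alpha}$, where from now on $C$ may depend on $N$ and, in Step 2, on $\varepsilon$. Let $v_0:=w_0$. The field $v_{k+1}$ consists of two identical \textit{rounds}, each of duration $T_{k+1}/2$. In each round we first run $w_{k+1}$ for time $T_{k+1}/2-MT_k\geq T_{k+1}/4$. We then run $M$ consecutive copies of $v_k$, shifted in space by $jD_ke_1$, $j=0,\dots,M-1$.

\medskip

Step 1.~\textit{Transport.} All these fields have the form $(v^1,-\mu y)$ with scalar functions $v^1,\mu\geq0$. Hence, for $s<t$ and $\zeta:=\osc_{[s,t]}Z$,
\begin{equation}\label{mono}
X^1_t\geq X^1_s+\int_s^tv^1-\zeta,\qquad|Y_t|\leq e^{-\int_s^t\mu}|Y_s|+2\zeta .
\end{equation}
We prove by induction that, for small $\varepsilon$, under $v_k$,
\begin{equation}\label{Pk}
x_1\geq-r_k,\quad|y|\leq r_k\quad\Longrightarrow\quad\PP_{0,x}\big(X^1_{T_k}<D_k-r_k\big)\leq\eta .
\end{equation}
Let $k=0$. Outside an event of probability $C\varepsilon$, the oscillation of $Z$ is at most $\frac18$. Then either $X^1$ exceeds $D_0$ at some time, or $X$ stays in $U_0$ and the drift moves $X^1$ by $L$. In both cases $X^1_{T_0}\geq0$.

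Assume \eqref{Pk} and put $R:=r_{k+1}$. Consider a round that starts at a point with $x_1\geq-2R$, $|y|\leq2R$. Call it successful if it ends with $X^1\geq D_{k+1}-r_k$. Outside an event of probability $C\varepsilon$, the oscillation of $Z$ during the round is at most $r_k/8$. Suppose that this is so. If $X^1$ exceeds $D_{k+1}$ while the conveyor runs, the round is successful by \eqref{mono}. Otherwise $X$ stays in $U_{k+1}$, and when the conveyor stops we have
\[
X^1\geq0,\qquad|Y|\leq2Re^{-L/4}+r_k/4=r_k/2 .
\]
Then $|Y|\leq r_k$ until the end of the round, and \eqref{Pk} applies to the $M$ copies of $v_k$ one after another. So the round fails with probability at most $M\eta+C\varepsilon\leq2M\eta$.

Now start with $x_1\geq-R$, $|y|\leq R$. Outside an event of probability $C\varepsilon$, the oscillation of $Z$ on $[0,T_{k+1}]$ is at most $R/2$. In that case, by \eqref{mono}, the second round starts in the region just considered, and success of either round implies $X^1_{T_{k+1}}\geq D_{k+1}-R$. So the probability in \eqref{Pk} at level $k+1$ is at most $C\varepsilon+(2M\eta)^2=C\varepsilon+\eta/2\leq\eta$.

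\medskip

Step 2.~\textit{Morrey norms.} At each time only one conveyor is active, so $|v_k|^{1/(\alpha-1)}\leq Cr_j^{-1}\one_{\{|y|\leq3r_j\}}$ for some $j$. These functions are bounded in $M_{d-1}$.

Next, we show that $\int_{Q_\rho(z)}|v_k|^{q/(\alpha-1)}\leq C\rho^\beta$. One run of a conveyor of level $j$ contributes to this integral at most
\[
C\rho^\beta(\rho/r_j)^q\ \ \text{ if }r_j\geq\rho,\qquad Cr_j^{\beta-1}\min(\rho,D_j)\ \ \text{ if }r_j<\rho .
\]
The copies of $v_j$ in $v_k$ occupy disjoint time intervals of length $\varepsilon r_j^\alpha$. So, if $r_j\geq\rho$, at most $C$ of them meet $Q_\rho(z)$, and these levels contribute $C\rho^\beta$ in total.

Let $i$ be the least level with $r_i\geq\rho$, or $i:=k$ if there is none. At most $C$ copies of $v_i$ meet $Q_\rho(z)$. Each of them contains at most $2^{i-j}$ copies of $v_j$ with a given shift in $D_j\mathbb Ze_1$, and at most $C(1+\rho/D_j)$ shifts are relevant. Thus a level $j\leq i$ with $r_j<\rho$ contributes at most
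\[
C2^{i-j}\rho\,r_j^{\beta-1}\leq C\rho^\beta(2N^{1-\beta})^{i-j}.
\]
This is summable by the choice of $N$.

\medskip

Step 3.~Let $b_k$ be $-v_k$ rescaled by $D_k$. This does not change the Morrey norms. The drift $b_k$ vanishes outside the time interval $[0,t_k[$, where $t_k:=\varepsilon2^{-k\alpha}$. Since $|b_k|\leq C(r_j/D_k)^{1-\alpha}$ on a tube of width $3r_j/D_k$ at each time, $\|b_k\|_*\leq Ct_k\to0$. By \eqref{Pk},
\[
\PP^k_{0,0}\big(X^1_{t_k}\geq1-2^{-k}\big)\geq1-\eta .
\]
Let $u_k(s,x):=P_k^{s,1}f(x)$. Then $u_k(t_k,\cdot)\to\Phi_1*f$ uniformly. The function $\Phi_1*f$ depends only on $x_1$, is strictly increasing, and vanishes at $0$. Since $X^1_{t_k}\geq Z^1_{t_k}$, and $Z^1_{t_k}\to0$ in probability,
\[
\liminf_ku_k(0,0)\geq(1-\eta)\,\Phi_1*f(e_1)>0=\lim_ku_k(t_k,0).
\]
The theorem follows. \hfill\qed

\appendix

\section{Bounded drifts}\label{app}

1.~We use the well-known estimates (see \cite{BJ} for the second one)
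\begin{equation}\label{phi}
\begin{gathered}
\Phi_t(x)\asymp\frac t{(t^{1/\alpha}+|x|)^{d+\alpha}},\qquad|\nabla\Phi_t(x)|\leq\frac{Ct}{(t^{1/\alpha}+|x|)^{d+\alpha+1}},\\
\PP\Big(\sup_{s\leq t}|Z_s|\geq\rho\Big)\leq Ct\rho^{-\alpha}.
\end{gathered}
\end{equation}
For bounded Borel $b$, SDE \eqref{sde} has a weak solution from every initial point, and it is unique in law \cite{J}. Consequently, the solution is strong Markov, and the laws corresponding to two drifts that coincide on an open set agree up to the exit time from this set \cite[Ch.\,4]{EK}. The jumps of $X$ are those of $Z$, so they are compensated by the L\'evy measure of $Z$.

\smallskip

2.~Let $Y_t=Y_0-\int_0^t\beta_sds+Z_t$, where $\beta$ is progressively measurable and $\EE\int_0^t|\beta_s|ds<\infty$ for all $t$. It\^o's formula for $\Phi_{t-s}*\varphi(Y_s)$ shows that $Y_t$ has density
\begin{equation}\label{duh}
\mu_t(y)=\Phi_t*\mu_0(y)+\EE\int_0^t\beta_s\cdot\nabla\Phi_{t-s}(y-Y_s)ds .
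\end{equation}
This holds for almost all $t>0$, and for all $t>0$ if $\beta$ is bounded. Iterating \eqref{duh} and using $|\nabla\Phi_t|\leq Ct^{-1/\alpha}\Phi_t$, we obtain
\begin{equation}\label{apriori}
P^{s,t}f\leq C(\|b\|_\infty)\,\Phi_{t-s}*f,\qquad f\geq0,\quad0<t-s\leq1 .
\end{equation}

For bounded $b$ and $f$, the function $u=\Res_bf$ has a bounded continuous gradient in $x$ and satisfies $u=\Res_0(f-b\cdot\nabla u)$. Indeed, for a large resolvent parameter this follows from the Neumann series, and the resolvent identity reduces the parameter to $1$. We mollify $u$, apply It\^o's formula and pass to the limit, using that $Y_t$ has a density for almost all $t$. This shows that
\begin{equation}\label{ito}
e^{-t}u(t,Y_t)+\int_0^te^{-s}\big[f+(\beta_s-b)\cdot\nabla u\big](s,Y_s)ds\quad\text{is a martingale}.
\end{equation}

\smallskip

3.~For $\sigma>0$ and $0<r\leq1$, put
\begin{gather*}
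[g]_{\sigma,r}:=\sup_{z,\ \rho\leq r}\rho^{-d-1-\sigma}\int_{Q_\rho(z)}|g|,\\
\kappa_r(g):=\sup_{t,x}\int_{|s-t|<r^\alpha}\int_{\R^d}\big(|\nabla\Phi_{|t-s|}|+r^{-1}\Phi_{|t-s|}\big)(x-y)\,|g(s,y)|\,dyds .
\end{gather*}
By \eqref{phi}, the kernel in $\kappa_r$ is at most $C\mathsf d^{-d-1}$ where $\mathsf d=\mathsf d((t,x),(s,y))\leq r$, and at most $Cr^{\alpha-1}|x-y|^{-d-\alpha}$ elsewhere. Summing over dyadic annuli in the first region, and over a lattice of cylinders of radius $r$ in the second, we get
\begin{equation}\label{kato}
\kappa_r(g)\leq C_\sigma r^\sigma[g]_{\sigma,r}.
\end{equation}
In particular, $\kappa_r(g)\leq Cr^{\alpha-1}\|g\|_\infty$. Directly from the definitions,
\begin{equation}\label{interp}
[g]_{\sigma/2,r}\leq[g]_{\sigma,r}^{1-\vartheta}\|g\|_*^\vartheta,\qquad\vartheta:=\frac{\sigma}{2(d+1+\sigma)} .
\end{equation}

Finally, if $b$ and $g$ are bounded and $\kappa_r(b)\leq\frac12$, then
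\begin{equation}\label{res}
\|\Res_bg\|_\infty\leq Cr^{1-\alpha}\kappa_r(g),\qquad\|\nabla\Res_bg\|_\infty\leq Cr^{-\alpha}\kappa_r(g).
\end{equation}
Indeed, put $h:=r^\alpha$. By \eqref{duh},
\[
\EE_{s,x}\int_s^{s+h}|g|\,dt\leq\kappa_r(g)\Big(r+\EE_{s,x}\int_s^{s+h}|b|\,dt\Big).
\]
Taking first $g=b$, we see that the last expectation is at most $r$. So the left-hand side is at most $2r\kappa_r(g)$. Summing over consecutive time intervals gives the first bound in \eqref{res}. Next, $u=\Res_bg$ satisfies
\[
u(s)=e^{-h}\Phi_h*u(s+h)+\int_0^he^{-t}\Phi_t*(g-b\cdot\nabla u)(s+t)dt .
\]
Hence $\|\nabla u\|_\infty\leq Cr^{-1}\|u\|_\infty+\kappa_r(g)+\frac12\|\nabla u\|_\infty$, which gives the second bound.

\begin{thebibliography}{KSS}

\bibitem[AB]{AB} M.~Aizenman and A.~Burchard, H\"older regularity and dimension bounds for random curves, {\em Duke Math. J.} 99 (1999).

\bibitem[BL]{BL} R.~F.~Bass and D.~A.~Levin, Harnack inequalities for jump processes, {\em Potential Anal.} 17 (2002).

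\bibitem[BJ]{BJ} K.~Bogdan and T.~Jakubowski, Estimates of heat kernel of fractional Laplacian perturbed by gradient operators, {\em Comm. Math. Phys.} 271 (2007).

\bibitem[CV]{CV} L.~Caffarelli and A.~Vasseur, Drift diffusion equations with fractional diffusion and the quasi-geostrophic equation, {\em Ann. of Math.} 171 (2010).

\bibitem[CEF]{CEF} M.~C.~Cerutti, L.~Escauriaza and E.~B.~Fabes, Uniqueness for some diffusions with discontinuous coefficients, {\em Ann. Probab.} 19 (1991).

\bibitem[CW]{CW} Z.-Q.~Chen and L.~Wang, Uniqueness of stable processes with drift, arXiv:1309.6414.

\bibitem[DS]{DS} M.~G.~Delgadino and S.~Smith, H\"older estimates for fractional parabolic equations with critical divergence free drifts, arXiv:1609.02691.

\bibitem[EK]{EK} S.~N.~Ethier and T.~G.~Kurtz, {\em Markov Processes: Characterization and Convergence}, Wiley, 1986.

\bibitem[J]{J} P.~Jin, On weak solutions of SDEs with singular time-dependent drift and driven by stable processes, {\em Stoch. Dyn.} 18 (2018).

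\bibitem[KSo]{KSo} P.~Kim and R.~Song, Stable process with singular drift, {\em Stochastic Process. Appl.} 124 (2014).

\bibitem[Ki]{Ki} D.~Kinzebulatov, Non-local parabolic equations with singular (Morrey) time-inhomogeneous drift, arXiv preprint, May 2024.

\bibitem[KM]{KM} D.~Kinzebulatov and K.~R.~Madou, On admissible singular drifts of symmetric $\alpha$-stable process, arXiv:2002.07001.

\bibitem[KSS]{KSS} D.~Kinzebulatov, Yu.~A.~Sem\"enov and K.~Szczypkowski, Heat kernel of fractional Laplacian with Hardy drift via desingularizing weights, arXiv:1904.07363.

\bibitem[KY]{KY} D.~Kinzebulatov and C.~Yue, Non-local SDEs, critical drifts and local blow-ups, arXiv:2606.02786.

\bibitem[vN]{vN} J.~von Neumann, Probabilistic logics and the synthesis of reliable organisms from unreliable components, in {\em Automata Studies}, Princeton Univ. Press, 1956.

\bibitem[PP]{PP} S.~I.~Podolynny and N.~I.~Portenko, On multidimensional stable processes with locally unbounded drift, {\em Random Oper. Stochastic Equations} 3 (1995).

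\bibitem[Pr]{Pr} P.~Protter, {\em Stochastic Integration and Differential Equations}, 2nd ed., Springer, 2004.

\bibitem[Sa]{Sa} M.~V.~Safonov, On a weak uniqueness for some elliptic equations, {\em Comm. Partial Differential Equations} 19 (1994).

\bibitem[S]{S} L.~Silvestre, H\"older estimates for advection fractional-diffusion equations, arXiv:1009.5723.

\bibitem[SVZ]{SVZ} L.~Silvestre, V.~Vicol and A.~Zlato\v s, On the loss of continuity for super-critical drift-diffusion equations, arXiv:1205.4364.

\bibitem[W]{W} K.-O.~Widman, H\"older continuity of solutions of elliptic systems, {\em Manuscripta Math.} 5 (1971).

\end{thebibliography}

\end{document}
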